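\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\dual}[2]{\langle#1,\,#2\rangle}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title{Failure of the local limit for nonlocal multi-class traffic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
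In order to decide whether the nonlocal multi-class traffic model of Chiarello and Goatin approximates the multi-class Lighthill--Whitham--Richards system, we study its limit as the look-ahead distances vanish. We prove that the model is well posed globally in time and that, in contrast with the case of one class, the local limit fails. For speed laws with a free-flow phase we give fixed piecewise constant data for which no subsequence converges, even weakly, to an entropy solution. For every speed law which is smooth and positive just below the jam density, including the linear one, it is enough that the slower of two classes has the larger mean look-ahead distance. Then non-entropic shocks arise as strong limits of solutions, and uniform-in-time strong convergence fails for fixed data of arbitrarily small variation.
\end{abstract}

\maketitle

\section{Introduction}

Traffic models in which drivers adapt their speed to an average of the density in front of them have been studied intensively over the last decade, see for instance \cite{BG,CDT}. A basic test for such a model is its \emph{local limit}: as the look-ahead distance tends to zero, one expects to recover the entropy solution of the corresponding conservation law. For general nonlocal fluxes this may fail \cite{CCS}. However, for one class of vehicles with a nonincreasing speed law and a nonincreasing downstream kernel, it is by now a theorem. Although the variation of the density may blow up in the limit \cite{CCMS1}, strong convergence was obtained for exponential kernels in \cite{BS1,BS2,CCDKP} and for convex kernels in \cite{CCMS2}. In the last two papers the key point is a uniform bound on the variation of the averaged density. Compensated compactness was used in \cite{CDH}, and Keimer and Pflug \cite{KP} have recently proved weak-$*$ convergence for all bounded data and all monotone kernels.

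Much less is known for systems. Convergence has been proved for multilane models \cite{AHV,CK}, whose equations are coupled only through source terms, and, under additional assumptions, for generalized Aw--Rascle--Zhang models \cite{ACCGK,MS}, whose unknowns are transported by a single velocity field. The difficulty caused by a coupling inside the fluxes is pointed out in \cite{CK}. The standard example of such a coupling is the multi-class Lighthill--Whitham--Richards system \cite{BC,WW}
\begin{equation}\label{local}
\p_t\rho_i+\p_x\big(V_i\rho_i\psi(r)\big)=0,\qquad r=\rho_1+\dots+\rho_n,\qquad i=1,\dots,n.
\end{equation}
Its nonlocal counterpart, introduced by Chiarello and Goatin \cite{CG}, is
\begin{equation}\label{nonlocal}
\p_t\rho_i+\p_x\big(V_i\rho_i\psi(W_i)\big)=0,\qquad W_i(t,x)=\int_0^\infty\omega_i(z)\,r(t,x+\eps z)\,dz,
\end{equation}
where each class has its own maximal speed $V_i$ and its own kernel $\omega_i$. Existence for \eqref{nonlocal} was proved in \cite{CG} for small times. Global results are available for related models with a saturation factor \cite{CGP} or with smooth kernels \cite{CGN1}, and periodic travelling waves of mixed local--nonlocal systems are studied in \cite{CGN2}. To our knowledge, it has remained open whether the solutions of \eqref{nonlocal} converge to entropy solutions of \eqref{local} as $\eps\to0$.

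In this paper we answer this question in the negative. We first show that \eqref{nonlocal} has a unique global solution for every nonnegative datum of bounded variation, so that the question makes sense on a fixed time interval. We then consider two classes, trucks and cars, the trucks being slower and seeing farther. The main result, Theorem~\ref{thm:main}, concerns speed laws which are constant at low density. It provides data, independent of $\eps$, for which no limit point of the solutions is an entropy solution of \eqref{local}, even in the measure-valued sense. The cause is a platoon of trucks of length $O(\eps)$ which never disperses and which the cars never overtake. For strictly decreasing laws such as $\psi(r)=1-r$ we use another mechanism, a negative effective viscosity in congested traffic. It produces non-entropic shocks as strong limits (Theorem~\ref{thm:shock}), and it rules out convergence in $C([0,T];L^1_{\rm loc})$ for generic pure-jump data of small variation (Theorem~\ref{thm:osc}). All the examples satisfy the monotonicity assumptions of the scalar theory.

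Our starting point is the method used by Camilli, De Maio and Tosin \cite{CDT} for nonlocal transport on networks. One freezes the velocity on short time intervals, solves linear problems, and represents the solution as a push-forward of the data, measuring errors in a weak norm. Here we use one flow for each class. The representation yields a density bound which propagates upstream and replaces the missing maximum principle. It also lets us follow the platoon, whose mass vanishes in the limit while its effect does not. The strategy of disproving convergence through a property which survives weak limits and which entropy solutions lack comes from \cite{CCS}. The travelling waves are built by a long-wave argument in the spirit of \cite{FP}, and the passage from linear to nonlinear instability follows Grenier \cite{Gr}.

Section~\ref{sec:not} contains the assumptions and the notions of solution, and Section~\ref{sec:wp} the global well-posedness. Speed laws with a free-flow phase are treated in Section~\ref{sec:free} and congested traffic in Section~\ref{sec:cong}. In Section~\ref{sec:ex} we check the hypotheses on a concrete model. Two longer proofs are given in Appendix~\ref{app}.

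\section{Notation and basic definitions}\label{sec:not}

We write $\R_+=[0,\infty)$ and assume throughout that:
\begin{itemize}
\item[(H1)] $0<V_1\le\dots\le V_n=:V$;
\item[(H2)] $\psi:\R_+\to[0,1]$ is Lipschitz continuous and nonincreasing, $\psi(0)=1$, and $\psi=0$ on $[1,\infty)$;
\item[(H3)] $\omega_i:\R_+\to\R_+$ is nonincreasing and right-continuous, has integral $1$, and $\omega_i(z)\le Ce^{-2\kappa z}$ for some $C,\kappa>0$.
\end{itemize}
Thus both the compactly supported kernels of \cite{CG} and exponential kernels are allowed. We set
\[
\omega_i\star f(x):=\int_0^\infty\omega_i(z)f(x+z)\,dz,\qquad \Omega_i(\ell):=\int_0^\ell\omega_i(z)\,dz,\qquad m_i:=\int_0^\infty z\,\omega_i(z)\,dz,
\]
and call $m_i$ the \emph{mean look-ahead distance} of the class $i$. Let $\mu_i$ be the positive measure on $(0,\infty)$ with $\mu_i((z,\infty))=\omega_i(z)$. It has mass $\omega_i(0)$ and first moment $1$, and $\int e^{\kappa z}d\mu_i<\infty$. If $f$ is bounded on right half-lines and $U'=f$, Fubini's theorem gives
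\begin{equation}\label{conv}
\omega_i\star f(x)=\int\big(U(x+z)-U(x)\big)d\mu_i(z),\qquad (\omega_i\star f)'(x)=\int\big(f(x+z)-f(x)\big)d\mu_i(z)\quad\text{a.e.}
\end{equation}
In particular the symbol $\hat\omega_i(k):=\int_0^\infty\omega_i(z)e^{\ii kz}dz$ satisfies
\begin{equation}\label{symbol}
|k\,\hat\omega_i(k)|\le2\omega_i(0)\quad\text{for }\im k\ge0,\qquad \hat\omega_i(k)=1+\ii m_ik+O(k^2).
\end{equation}

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{nonlocal} on $[0,T]$ with datum $\rho^0$ is a distributional solution $\rho:[0,T]\times\R\to\R_+^n$ which is bounded on $[0,T]\times[b,\infty)$ for every $b\in\R$, is continuous in time with values in distributions, and satisfies $\rho(0)=\rho^0$.
\end{definition}

We denote the velocity of the class $i$ by $v_i[\rho]:=V_i\psi(W_i)$, and write $\rho^\eps,W_i^\eps$ when the dependence on $\eps$ matters. The function $\rho^\eps(\eps t,\eps x)$ solves \eqref{nonlocal} with $\eps=1$, in which case $W_i=\omega_i\star r$.

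The local system has the convex entropy found in \cite{BC}. Together with its flux, it is
\begin{equation}\label{entropy}
\eta(\rho)=\sum_i\frac{\rho_i\log\rho_i}{V_i},\qquad q(\rho)=\psi(r)\sum_i\rho_i\log\rho_i-G(r),\qquad G(r):=\int_0^r\big(\psi(w)-\psi(r)\big)dw.
\end{equation}
Note that $G'(r)=-r\psi'(r)\ge0$. Since our results are negative, we adopt a very weak notion of admissibility, which involves only this entropy and allows for Young measures as in \cite{DP}.

\begin{definition}\label{def:ent}
An \emph{entropy measure-valued solution} of \eqref{local} on $[0,T]$ with datum $\rho^0$ is a measurable family of probability measures $\nu=\nu_{t,x}$, supported in a fixed compact subset of $\R^n_+$, such that
\begin{align}
\iint\big(\dual\nu{\rho_i}\p_t\varphi+\dual\nu{V_i\rho_i\psi(r)}\p_x\varphi\big)dx\,dt+\int\rho_i^0\,\varphi(0,x)\,dx&=0,\label{weak}\\
\iint\big(\dual\nu\eta\p_t\varphi+\dual\nu q\p_x\varphi\big)dx\,dt+\int\eta(\rho^0)\,\varphi(0,x)\,dx&\ge0\label{entineq}
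\end{align}
for every $i$ and every nonnegative $\varphi\in C^1_c([0,T]\times\R)$ vanishing at $t=T$. Its \emph{mean} is $\dual\nu\rho$. If $\nu_{t,x}=\delta_{\rho(t,x)}$, we call $\rho$ an \emph{entropy solution}.
\end{definition}

For data with values in the simplex $\{\rho\in\R_+^n:r\le1\}$, the usual vanishing viscosity approximation stays in the simplex and generates an entropy measure-valued solution. Our proofs use neither existence nor uniqueness for \eqref{local}.

\section{The nonlocal problem}\label{sec:wp}

In this section we take $\eps=1$. We begin by recalling some classical facts about linear transport, see \cite[Section 8.1]{AGS}. Let $a(t,x)\in[0,V]$ be measurable, and locally Lipschitz in $x$ uniformly in $t$, and let $\Phi_t$ be its flow. The only locally bounded solution of $\p_tu+\p_x(au)=0$ with datum $u^0$ is the push-forward $u(t)=\Phi_t\#u^0$, that is,
\begin{equation}\label{push}
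u(t,\Phi_t(x))=u^0(x)\exp\Big(-\int_0^t\p_xa(s,\Phi_s(x))\,ds\Big)\qquad\text{for a.e. }x.
\end{equation}
The map $(t,x)\mapsto(t,\Phi_t(x))$ is locally bi-Lipschitz, so a property which holds almost everywhere holds at almost every time along almost every trajectory. Moreover, a trajectory followed backward in time from a point of
\[
\Sigma_b:=\{(t,x):\ t\ge0,\ x\ge b+Vt\}
\]
remains in $\Sigma_b$. By \eqref{conv}, all this applies to each component of a solution of \eqref{nonlocal}, with $a=v_i[\rho]$.

The next estimate compares a solution with an approximate solution. Its constants do not depend on the size of the exact solution.

\begin{lemma}\label{lem:stab}
Let $\rho$ be a solution on $[0,\tau]$. Let $\tilde\rho\ge0$ have the boundedness and continuity properties of Definition~\ref{def:sol} and satisfy $\p_t\tilde\rho_i+\p_x(\tilde\rho_iv_i[\tilde\rho])=\p_xe_i$ with $e$ bounded. Given $x_0\in\R$, set $b=x_0-V\tau$ and assume that $\tilde\rho_i\le M$ on $\Sigma_b$ for all $i$. Then
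\[
|W_i-\tilde W_i|(\tau,x_0)\le Ce^{\Lambda\tau}\int_b^\infty e^{-\kappa(x-x_0)_+}|\rho-\tilde\rho|(0,x)\,dx+C\int_0^\tau e^{\Lambda(\tau-t)}\|e(t)\|_\infty\,dt,
\]
where $\tilde W_i=\omega_i\star\tilde r$, $\Lambda=CM$, and $C$ depends only on the data in {\rm(H1)--(H3)}.
\end{lemma}

\begin{proof}
By the two equations, there are Lipschitz functions $D_j$ on $[0,\tau]\times[b,\infty)$ with $D_j(0,b)=0$, $\p_xD_j=\rho_j-\tilde\rho_j$ and $\p_tD_j=\tilde\rho_jv_j[\tilde\rho]-\rho_jv_j[\rho]-e_j$. Hence
\begin{equation}\label{potential}
\p_tD_j+v_j[\rho]\,\p_xD_j=\tilde\rho_j\big(v_j[\tilde\rho]-v_j[\rho]\big)-e_j\qquad\text{a.e.}
\end{equation}
Put $w(x)=e^{-\kappa(x-x_0)_+}$ and $Y(t)=\max_j\sup_{x\ge b+Vt}w(x)|D_j(t,x)|<\infty$. Since $w(x)\le e^{\kappa z}w(x+z)$ for $z\geq0$, formula \eqref{conv} gives $w|W_i-\tilde W_i|\le CY(t)$ on $\Sigma_b$. The weight $w$ does not increase along trajectories. Integrating \eqref{potential} along them, we obtain
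\[
Y(t)\le Y(0)+\int_0^t\big(\Lambda Y(s)+\|e(s)\|_\infty\big)ds.
\]
Finally $Y(0)\le\int_b^\infty w\,|\rho-\tilde\rho|(0,x)\,dx$, because $w$ is nonincreasing. Gronwall's inequality concludes the proof.
\end{proof}

\begin{theorem}\label{thm:wp}
Let $\rho^0\in L^\infty(\R;\R_+^n)$ have a limit $\rho^\infty$ as $x\to+\infty$. Then \eqref{nonlocal} has a unique solution on $[0,T]$ for every $T>0$. Its restriction to $\Sigma_b$ depends only on the restriction of $\rho^0$ to $[b,\infty)$. If $\rho^0$ vanishes on a left half-line, the solution is bounded on $[0,T]\times\R$.
\end{theorem}

\begin{proof}
If the data of two solutions agree on $[b,\infty)$, their velocities agree on $\Sigma_b$ by Lemma~\ref{lem:stab}, and so do their densities by \eqref{push}. This proves uniqueness and the second assertion. For existence, let $M_0=\max_i\|\rho_i^0\|_\infty$.

\emph{Step (i): Small times.} We use the scheme of \cite{CDT}. Divide $[0,T_0]$ into $N$ intervals $[t_k,t_{k+1}]$ of length $\Delta t$, and on each of them transport $\rho_i^N$ with the frozen velocity $v_i[\rho^N(t_k)]$. By \eqref{conv} and \eqref{push}, a bound $M_k$ at time $t_k$ gives the bound $M_ke^{CM_k\Delta t}$ on $[t_k,t_{k+1}]$. Thus $\rho_i^N\le2M_0$ provided that $2CM_0T_0\le\log2$. If $J^N$ is the total flux, then $\p_tW_i^N=-\p_x(\omega_i\star J^N)$. Hence, by \eqref{conv}, the functions $W_i^N$ are uniformly Lipschitz in $(t,x)$. Along a subsequence, $\rho^N(t)$ converges weakly-$*$ to some $\rho(t)$ for every $t$, and the frozen velocities converge locally uniformly to $v_i[\rho]$. Therefore $\rho$ is a bounded solution on $[0,T_0]$.

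\emph{Step (ii): A bound far downstream.} Let $\rho$ be a bounded solution on $[0,T']$, where $T'\le T$, and put
\[
E(t)=\max_i\esssup_{x\ge y_0+Vt}|\rho_i(t,x)-\rho_i^\infty|.
\]
By \eqref{conv}, $|\p_xv_i[\rho]|\le CE(t)$ on $\Sigma_{y_0}$. Hence \eqref{push} gives $E(t)\le E(0)+C\int_0^t(M_0+E)E\,ds$. Choose $y_0$, independently of $T'$, so large that $E(0)e^{C(M_0+1)T}<1$. Then $E\le1$ on $[0,T']$, and $\rho_i\le M_0+1$ on $\Sigma_{y_0}$.

\emph{Step (iii): Propagation upstream.} Fix $\delta>0$ such that $\mu_i((0,\delta))\le\omega_i(0)/(2n)$ for all $i$. Let $M(y)$ be the essential supremum of $\max_i\rho_i$ on $\Sigma_y\cap\{t\le T'\}$. By \eqref{conv},
\[
\p_xW_i\le\omega_i(0)\Big(\tfrac12M(y)+nM(y+\delta)-\rho_i\Big)\qquad\text{a.e. on }\Sigma_y.
\]
Since $\psi$ is nonincreasing, $\p_xv_i[\rho]\ge0$ almost everywhere on the set where the bracket is negative. On that set $\rho_i$ does not increase along its trajectories, by \eqref{push}. It follows that $M(y)\le\max\{M_0,\frac12M(y)+nM(y+\delta)\}$, whence $M(y)\le\max\{M_0,2nM(y+\delta)\}$. Together with Step (ii), this yields
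\begin{equation}\label{apriori}
M(y)\le(M_0+1)(2n)^{1+(y_0-y)_+/\delta}.
\end{equation}

\emph{Step (iv): Conclusion.} If $\rho^0=0$ on $(-\infty,b)$, the solution vanishes there too, since the velocities are nonnegative. Then \eqref{apriori} with $y=b-VT$ bounds it on the whole line, and Step (i) can be iterated up to time $T$. In general, the solutions with data $\rho^0\chi_{[b,\infty)}$ and $\rho^0\chi_{[b',\infty)}$, $b'<b$, agree on $\Sigma_b$. As $b\to-\infty$ they define a solution with datum $\rho^0$.
\end{proof}

\section{The local limit with a free-flow phase}\label{sec:free}

From now on $n=2$ and $V_1<V_2$. We call the vehicles of the first class \emph{trucks} and those of the second \emph{cars}. In this section we assume that there are $r_c>0$, $p\in(0,1]$ and $\ell>0$ such that
\begin{equation}\label{free}
\psi=1\ \text{ on }[0,r_c],\qquad p\,\Omega_1(\ell)\le r_c,\qquad V_2\,\psi\big(p\,\Omega_2(\ell)\big)\le V_1.
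\end{equation}
In words, a platoon of density $p$ and length $\eps\ell$ looks like free road to a truck, while it slows a car at its rear down to the speed of the trucks. For every $\psi$ equal to $1$ on $[0,r_c]$ and all $V_1<V_2$, condition \eqref{free} holds with $p=1$ as soon as $\omega_2$ is supported in $[0,\ell]$ and $\Omega_1(\ell)\le r_c$.

We consider any bounded datum $\rho^0\ge0$ such that, for some $0<h<b$,
\begin{equation}\label{datum}
\rho^0=0\ \text{ outside }[-b,0],\qquad \rho^0=(p,0)\ \text{ on }(-h,0),\qquad M_2:=\int\rho_2^0\,dx>0,
\end{equation}
and we set $L:=b+r_c^{-1}\int r^0dx$. The corresponding solutions have constant mass and are supported in $[-b,Vt]$. Hence they form a relatively compact family of measures on $[0,T]\times\R$, for the weak topology.

\begin{theorem}\label{thm:main}
Assume \eqref{free} and \eqref{datum}. There is $T_*<\infty$ such that, for $T>T_*$, no sequence $\rho^{\eps_j}$ with $\eps_j\to0$ converges in distributions on $(0,T)\times\R$ to an entropy solution of \eqref{local} with datum $\rho^0$, or to the mean of an entropy measure-valued solution with this datum.
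\end{theorem}

The proof rests on a confinement property of the nonlocal solutions and on a pointwise inequality for the entropy flux.

\begin{proposition}\label{prop:strip}
If $\eps\ell<h$, then $\rho^\eps(t)$ is supported in $[V_1t-L,\,V_1t]$ for every $t\ge0$.
\end{proposition}

\begin{proof}
Rescaling divides $b,h,L$ by $\eps$, so we may assume that $\eps=1$ and $\ell<h$. We work in the frame moving with speed $V_1$, where the velocities are $a_i=V_i\psi(W_i)-V_1$. On bounded time intervals $\rho$ is bounded and the $a_i$ are Lipschitz in $x$, by Theorem~\ref{thm:wp}. The constants below may depend on these bounds. Since $a_1\le0$, the flow $\Phi_t$ of the trucks satisfies $\Phi_t(y)\le y$. In particular there are never trucks in $(0,\infty)$.

\emph{Step (i): The platoon is rigid.} Let $Z(t)$ be the trajectory of $a_2$ starting from $-h$. All the cars lie to the left of $Z(t)$. Suppose that $Z\le-\ell$ on $[0,t_*]$, and put
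\[
D(t)=\max_{y\in[-\ell,0]}\big(y-\Phi_t(y)\big).
\]
For $t\le t_*$ and $x\in[-\ell,0]$, the vehicles in front of $x$ are trucks which started in $[x,0]$. By the push-forward formula and the monotonicity of $\omega_1$,
\[
W_1(t,x)\le p\int_x^0\omega_1\big((y-x-D(t))_+\big)dy\le p\,\Omega_1(\ell)+p\,\omega_1(0)D(t)\le r_c+CD(t).
\]
Hence $|a_1(t,x)|\le CD(t)$. By Lipschitz continuity, also $|a_1(t,\Phi_t(x))|\le CD(t)$. Thus $D(t)\le C\int_0^tD\,ds$, and $D=0$ on $[0,t_*]$.

\emph{Step (ii): The cars do not reach it.} By Step (i), $r(t)=p\chi_{[-\ell,0]}$ on $(-\ell,\infty)$ for $t\le t_*$. Therefore $W_2(t,-\ell)=p\,\Omega_2(\ell)$, and $a_2(t,-\ell)\le0$ by \eqref{free}. It follows that $\dot Z\le C(-\ell-Z)$, so that
\[
-\ell-Z(t_*)\ge(h-\ell)e^{-Ct_*}>0.
\]
Consequently there is no first time at which $Z=-\ell$, and $\rho(t)$ is supported in $(-\infty,0]$ for all $t$.

\emph{Step (iii): No vehicle is left behind.} Define
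\[
U(t,x)=\int_{-\infty}^xr(t,y)\,dy,\qquad E=U-r_c(x+L)_+,\qquad H(t)=\sup_xE(t,x)\ge0.
\]
By the choice of $L$ we have $H(0)=0$. For $z>0$ we have $U(t,x+z)-U(t,x)\le r_cz+H(t)-E(t,x)$, so \eqref{conv} gives $W_i\le r_c+\omega_i(0)(H-E)$. Since $-a_i\le V_1(1-\psi(W_i))$, we obtain
\[
\p_tE=-\rho_1a_1-\rho_2a_2\le C(H-E)\qquad\text{a.e.}
\]
Multiplying by $e^{Ct}$, integrating in time and taking the supremum in $x$, we get $e^{Ct}H(t)\le C\int_0^te^{Cs}H(s)\,ds$. Hence $H=0$, and in particular $U(t,-L)=0$.
\end{proof}

For $k_1,k_2>0$, let $(\eta_k,q_k)$ be the pair obtained from \eqref{entropy} by replacing $\log\rho_i$ with $\log(\rho_i/k_i)$. Adding a linear combination of the identities \eqref{weak}, we see that \eqref{entineq} also holds for this pair.

\begin{lemma}\label{lem:flux}
There are $k_1,k_2,c>0$ such that $Q:=q_k-V_1\eta_k$ satisfies $Q(\rho)\le-c\rho_2$ for all $\rho\in\R_+^2$.
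\end{lemma}

\begin{proof}
Let $\theta=V_1/V_2$ and $k_1=r_c$, and choose $k_2\in(r_c,1)$ with $\psi(k_2)=\theta$. Then $Q=Q_1+Q_2-G(r)$, where
\[
Q_i=\big(\psi(k_i)-\psi(r)\big)\,\rho_i\log(k_i/\rho_i).
\]
If $r\le k_i$, then $Q_i\le0$. If $r>k_i$, we use $\rho_i\log(k_i/\rho_i)\le k_i/e$ and $G(r)\ge k_i(\psi(k_i)-\psi(r))$. In both cases $Q_i\le G(r)/e$, and therefore
\[
Q\le\min\{Q_2,\,-(1-2/e)G(r)\}.
\]
Choose $r_1\in(r_c,k_2)$ with $\theta<\psi(r_1)<1$. If $r\le r_1$, then $Q_2\le-(\psi(r_1)-\theta)\log(k_2/r_1)\,\rho_2$. If $\rho_2\ge e$, then $\psi(r)=0$ and $Q_2\le-\theta\rho_2$. In the remaining case $G(r)\ge G(r_1)\rho_2/e$, and $G(r_1)\ge r_c(1-\psi(r_1))>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\rho^{\eps_j}$ converges to the mean of an entropy measure-valued solution $\nu$ on $[0,T]$. By Proposition~\ref{prop:strip}, the mean vanishes outside the strip $S=\{0<t<T,\ -L\le x-V_1t\le0\}$. Since $\nu$ is supported in $\R_+^2$, we have $\nu=\delta_0$ almost everywhere outside $S$, and $\dual\nu{\eta_k}=\dual\nu{q_k}=0$ there. By \eqref{weak}, $\int\dual\nu{\rho_2}\,dx=M_2$ for almost every $t$.

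Take a nonnegative $\zeta\in C^1_c(\R)$ with $\zeta(y)=y+L+1$ on $[-L,0]$. We test the entropy inequality for $(\eta_k,q_k)$ with $\varphi=(1-t/T)\zeta(x-V_1t)$ and obtain
\[
0\le\iint_S\Big(1-\frac tT\Big)\dual\nu Q\,dx\,dt-\frac1T\iint_S\zeta(x-V_1t)\dual\nu{\eta_k}\,dx\,dt+\int\zeta\,\eta_k(\rho^0)\,dx.
\]
Now $\eta_k\ge-C_0$ with $C_0=\sum_ik_i/(eV_i)$. Hence Lemma~\ref{lem:flux} gives
\[
\tfrac12cM_2T\le(L+1)\big(C_0L+\|\eta_k(\rho^0)\|_{L^1}\big),
\]
which is false for large $T$.
\end{proof}

\begin{remark}
Replacing $\rho^0(x)$ by $\rho^0(\lambda x)$ with $\lambda$ large gives a counterexample on any prescribed time interval. The platoon acts as a moving bottleneck, of the kind which is imposed as a constraint in \cite{DG}. Here it is created by the dynamics, from a datum with no small scales.
\end{remark}

\section{The local limit in congested traffic}\label{sec:cong}

We now drop \eqref{free}. Besides $V_1<V_2$, we assume only that
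\begin{equation}\label{cong}
m_1>m_2,\qquad \psi\ \text{ is positive and of class $C^\infty$ on some interval }(r_0,1).
\end{equation}
Given a state $\bar\rho$ with total density $\bar r$, and a speed $s$ with $V_1\psi(\bar r)<s<V_2\psi(\bar r)$, we define, for $w$ near $\bar r$,
\begin{equation}\label{F}
F_i(w):=\bar\rho_i\,\frac{V_i\psi(\bar r)-s}{V_i\psi(w)-s},\qquad F:=F_1+F_2,\qquad \alpha_i:=F_i'(\bar r)=\frac{-V_i\bar\rho_i\psi'(\bar r)}{V_i\psi(\bar r)-s}.
\end{equation}
Note that $F(\bar r)=\bar r$. Both results of this section concern solutions near the following state.

\begin{lemma}\label{lem:state}
There are $\bar\rho\in(0,\infty)^2$ and $s$ as above, with $\bar r\in(r_0,1)$ and $\psi'(\bar r)<0$, such that:
\begin{enumerate}
\item[i)] $\alpha_1+\alpha_2=1$ and $a:=-(\alpha_1m_1+\alpha_2m_2)>0$;
\item[ii)] $B:=F''(\bar r)/2>0$;
\item[iii)] $K(k):=\alpha_1\hat\omega_1(k)+\alpha_2\hat\omega_2(k)\ne1$ for every real $k\ne0$.
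\end{enumerate}
\end{lemma}

\begin{proof}
Since $\log\psi(r)\to-\infty$ as $r\to1$, we can fix $\bar r\in(r_0,1)$ such that
\begin{equation}\label{threshold}
\beta:=-\frac{\bar r\,\psi'(\bar r)}{\psi(\bar r)}>\max\Big\{1,\ \Big(\frac{V_2}{V_1}-1\Big)\frac{m_2}{m_1-m_2}\Big\}.
\end{equation}
For $\sigma\in(V_1,V_2)$ put $s=\sigma\psi(\bar r)$ and
\[
\alpha=\frac{\beta-1+\sigma/V_2}{\sigma/V_1-\sigma/V_2},\qquad \bar\rho_1=\frac{\bar r}\beta\,\alpha\Big(\frac\sigma{V_1}-1\Big),\qquad \bar\rho_2=\frac{\bar r}\beta\,(1+\alpha)\Big(1-\frac\sigma{V_2}\Big).
\]
Then $\bar\rho_1+\bar\rho_2=\bar r$, $\alpha_1=-\alpha$ and $\alpha_2=1+\alpha$. The number $\alpha$ is strictly decreasing in $\sigma$, so $\alpha>\beta/(V_2/V_1-1)>m_2/(m_1-m_2)$. This gives i). Moreover
\[
F''(\bar r)=\frac{2\alpha_1^2}{\bar\rho_1}+\frac{2\alpha_2^2}{\bar\rho_2}+\frac{\psi''(\bar r)}{\psi'(\bar r)}\to+\infty\qquad\text{as }\sigma\to V_2,
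\]
so ii) holds for $\sigma$ close to $V_2$.

For iii), write $1-K=(1-\hat\omega_2)(1-\alpha g)$ with $g=(\hat\omega_2-\hat\omega_1)/(1-\hat\omega_2)$. We have $|\hat\omega_2(k)|<1$ for $\im k\ge0$, $k\ne0$. By (H3) and \eqref{symbol}, $g$ is holomorphic near the closed upper half-plane, tends to $0$ at infinity there, and $g(0)=(m_1-m_2)/m_2\ne0$. If $\im g$ vanished on $\R$, the maximum principle would make $g$ constant, which is impossible. Thus the real-analytic function $\im g$ has countably many real zeros, and $g$ takes only countably many real values on $\R$. Hence iii) holds for all but countably many $\sigma$.
\end{proof}

\begin{remark}
The identity $\alpha_1+\alpha_2=1$ says that $s$ is a characteristic speed of \eqref{local} at $\bar\rho$. The inequality $a>0$ says that the formal expansion $W_i\approx r+\eps m_i\p_xr$ gives this family a negative viscosity. The role of this sign for viscous systems is classical \cite{MP}, and instabilities of diffusive multi-class traffic models were studied in \cite{BMV}. If $m_1\le m_2$, then $\alpha_1m_1+\alpha_2m_2=m_2+|\alpha_1|(m_2-m_1)>0$. So the condition $m_1>m_2$ is exactly what this mechanism requires.
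\end{remark}

We fix $\bar\rho$ and $s$ as in Lemma~\ref{lem:state}. The two propositions below are proved in Appendix~\ref{app}. The first provides travelling waves across which the total density decreases.

\begin{proposition}\label{prop:wave}
Let $\delta>0$ be small and $\gamma=1-\delta^2B/\bar r$. Let $r^\pm=\bar r\mp\delta+O(\delta^2)$ be the two roots of $\gamma F(w)=w$ near $\bar r$. There is a Lipschitz function $R:\R\to(0,\infty)^2$, with $\|R-\bar\rho\|_\infty\le C\delta$ and $R_i(\pm\infty)=\gamma F_i(r^\pm)$, such that $R(x-st)$ solves \eqref{nonlocal} with $\eps=1$.
\end{proposition}

\begin{theorem}\label{thm:shock}
Assume \eqref{cong}. There are Lipschitz solutions $\rho^\eps$ of \eqref{nonlocal}, with values in an arbitrarily small neighbourhood of $\bar\rho$, which converge in $C([0,T];L^1_{\rm loc})$, for every $T$, to a weak solution of \eqref{local} that is not an entropy solution.
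\end{theorem}

\begin{proof}
The solutions $\rho^\eps=R((x-st)/\eps)$ converge to the function $\rho$ equal to $R(\pm\infty)$ for $\pm(x-st)>0$. By \eqref{F}, the quantity $j_i:=\gamma F_i(w)(V_i\psi(w)-s)$ does not depend on $w$. Hence the Rankine--Hugoniot conditions hold, and
\[
\p_t\eta(\rho)+\p_xq(\rho)=\big(\Theta(r^+)-\Theta(r^-)\big)\,\delta_0(x-st),\qquad \Theta(w):=\sum_i\frac{j_i}{V_i}\log\big(\gamma F_i(w)\big)-G(w).
\]
A direct computation gives $\Theta'(w)=\psi'(w)\big(w-\gamma F(w)\big)$. This is negative on $(r^+,r^-)$, because $\psi'<0$ and $F$ is strictly convex there. Thus $\Theta(r^+)>\Theta(r^-)$, contrary to \eqref{entineq}.
\end{proof}

In Theorem~\ref{thm:shock} the data converge strongly but depend on $\eps$. We now turn to fixed data. For $k_0>0$, we measure the oscillation at time $\sqrt\eps$ of the solution with datum $\rho^0$ by
\[
\cO_\eps(\rho^0):=\sum_{i=1}^2\int_0^1\big|W_i^\eps(\sqrt\eps,\,x+\pi\eps/k_0)-W_i^\eps(\sqrt\eps,\,x)\big|\,dx.
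\]
By Lemma~\ref{lem:stab}, for fixed $\eps$ this quantity is continuous under perturbations of $\rho^0$ which are small in $L^1$. By a \emph{step function} we mean a piecewise constant function $f:\R\to\R^2$ which has finitely many jumps and vanishes outside $[0,1]$. Let $\mathcal X$ be the closure of the step functions in $BV(\R;\R^2)$. It is a Banach space with norm $\TV(f)\ge\|f\|_\infty$.

\begin{proposition}\label{prop:osc}
There are $k_0,c_0>0$ and an open ball $\mathcal B\subset\mathcal X$ centred at $0$ with the following property. For every step function $f\in\mathcal B$ there are step functions $f^\eps$ such that $\TV(f^\eps)\to0$ and $\cO_\eps(\bar\rho+f+f^\eps)>c_0$ for all small $\eps$.
\end{proposition}

\begin{theorem}\label{thm:osc}
Assume \eqref{cong}. For every $f$ in a dense $G_\delta$ subset of $\mathcal B$, the solutions with the fixed datum $\bar\rho+f$ satisfy
\[
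\limsup_{\eps\to0}\ \eps\sum_i\TV\big(W_i^\eps(\sqrt\eps,\cdot)\big)>0.
\]
Moreover, for no $T>0$ does $\rho^\eps$, or $(W_1^\eps,W_2^\eps)$, converge in $C([0,T];L^1_{\rm loc})$ as $\eps\to0$.
\end{theorem}

\begin{proof}
For each integer $j\ge1$, the set of $f\in\mathcal B$ such that $\cO_\eps(\bar\rho+f)>c_0$ for some $\eps<1/j$ is open. It is dense by Proposition~\ref{prop:osc}. By Baire's theorem the intersection of these sets is dense, and for $f$ in it we have $\limsup_{\eps\to0}\cO_\eps(\bar\rho+f)\ge c_0$. The first assertion follows from $\cO_\eps\le(\pi\eps/k_0)\sum_i\TV(W_i^\eps(\sqrt\eps,\cdot))$.

If $(W_1^\eps,W_2^\eps)$ converged in $C([0,T];L^1_{\rm loc})$, its values at time $\sqrt\eps$ would converge in $L^1_{\rm loc}$. The continuity of translations would then give $\cO_\eps\to0$. The same argument applies to $\rho^\eps$. Indeed $\rho^\eps=\bar\rho$ on $\Sigma_1$ by Theorem~\ref{thm:wp}, so for small $\eps$
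\[
\cO_\eps\le2\int_0^2\big|r^\eps(\sqrt\eps,\,x+\pi\eps/k_0)-r^\eps(\sqrt\eps,\,x)\big|\,dx.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:osc} shows that the variation bounds of \cite{CCDKP,CCMS2} do not extend to two classes, even for exponential kernels and small data. It detects oscillations at times tending to zero, and we do not prove that they persist. In particular, for strictly decreasing $\psi$ we do not prove that a fixed datum can have a wrong \emph{weak} limit, as it does in Theorem~\ref{thm:main}.
\end{remark}

\section{A model for cars and trucks}\label{sec:ex}

The hypotheses of the previous sections do not require extreme parameters. Consider values of the kind used in the simulations of \cite{CG},
\[
V_1=0.8,\qquad V_2=1.3,\qquad \omega_i(z)=\frac2{l_i}\Big(1-\frac z{l_i}\Big)_+,\qquad l_1=0.3,\qquad l_2=0.1.
\]

First take the triangular fundamental diagram with critical density $r_c=1/4$, that is,
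\[
\psi(r)=\min\Big\{1,\ \frac{(1-r)_+}{3r}\Big\}.
\]
For $\ell=0.1$ we have $\Omega_1(\ell)=5/9$ and $\Omega_2(\ell)=1$. With $p=0.45$ we get $p\,\Omega_1(\ell)=r_c$ and $\psi(p)=11/27<8/13=V_1/V_2$, so \eqref{free} holds. Theorem~\ref{thm:main} therefore applies to a group of cars following a group of trucks, for example
\[
\rho_1^0=0.45\,\chi_{[-1,0]},\qquad \rho_2^0=0.2\,\chi_{[-2,-1]}.
\]

Next take the linear law $\psi(r)=(1-r)_+$. Since $m_i=l_i/3$, condition \eqref{cong} holds, and \eqref{threshold} becomes $\bar r/(1-\bar r)>\max\{1,5/16\}$. Hence Theorems~\ref{thm:shock} and~\ref{thm:osc} apply, with a suitable proportion of trucks, at every total density $\bar r\in(1/2,1)$. The same is true for the exponential kernels $\omega_i(z)=l_i^{-1}e^{-z/l_i}$.

\appendix
\section{Proofs of the propositions of Section~\ref{sec:cong}}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:wave}]
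We look for a bounded solution $r$ of
\begin{equation}\label{profile}
r=\gamma F_1(\omega_1\star r)+\gamma F_2(\omega_2\star r).
\end{equation}
The functions $R_i:=\gamma F_i(\omega_i\star r)$ then have sum $r$, and $R_i\,(V_i\psi(\omega_i\star r)-s)$ is constant. Hence $R(x-st)$ is a solution.

\emph{Step (i): Rescaling.} Put $r(x)=\bar r+\delta u(\delta x)$ and $A_iu(y)=\int_0^\infty\omega_i(z)u(y+\delta z)\,dz$. Equation \eqref{profile} becomes
\begin{equation}\label{scaled}
\delta^{-1}\big(u-\alpha_1A_1u-\alpha_2A_2u\big)=N_\delta(A_1u,A_2u),
\end{equation}
where
\[
N_\delta(u_1,u_2):=\delta^{-2}\Big(\gamma\sum_iF_i(\bar r+\delta u_i)-\bar r-\delta\sum_i\alpha_iu_i\Big).
\]
By Taylor's formula, $N_\delta$ is smooth in $(\delta,u_1,u_2)$ for $|\delta|$ small and $|u_i|\le3$, and $N_0(u,u)=B(u^2-1)$. Thus $N_\delta(u,u)$ has simple zeros $u^\pm=\mp1+O(\delta)$, and $r^\pm=\bar r+\delta u^\pm$.

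\emph{Step (ii): Reduction to a regular perturbation.} By \eqref{symbol} and Lemma~\ref{lem:state}, the function $1-K(k)$ equals $\ii ak+O(k^2)$ near $0$, has no other real zero, and tends to $1$ at infinity. Therefore
\[
P(k):=\frac a{1-K(k)}-\frac1{\ii k}
\]
is bounded on $\R$. Let $P_\delta$ be the Fourier multiplier with symbol $P(\delta k)$. We seek $u$ in the form $u=\phi+\delta P_\delta\phi'$, with $\phi$ bounded and $\phi'\in L^2$. Then $A_iu=\phi+E_i\phi'$, where
\[
E_ig(y):=\int_0^\infty\omega_i(z)\int_0^{\delta z}g(y+\xi)\,d\xi\,dz+\delta A_iP_\delta g(y).
\]
The Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{E}
\|E_ig\|_{L^2}\le C\delta\|g\|_{L^2},\qquad \|E_ig\|_\infty\le C\sqrt\delta\,\|g\|_{L^2}.
\end{equation}
Since $\alpha_1+\alpha_2=1$, the left-hand side of \eqref{scaled} is obtained by applying to $\phi'$ the multiplier
\[
\delta^{-1}\big(1-K(\delta k)\big)\Big(\frac1{\ii k}+\delta P(\delta k)\Big)=a.
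\]
So it remains to solve
\begin{equation}\label{reduced}
a\phi'-N_\delta(\phi+E_1\phi',\,\phi+E_2\phi')=0.
\end{equation}

\emph{Step (iii): Fixed point.} For $\delta=0$, equation \eqref{reduced} has the solution $\phi_0(y)=-\tanh(cy)$, where $c=B/a$. The linearization $\mathcal Lw=aw'-2B\phi_0w$ is an isomorphism from $X=\{w\in H^1(\R):w(0)=0\}$ onto $L^2$. Indeed,
\[
\mathcal L^{-1}g(y)=\frac1a\int_0^y\frac{\cosh^2(cz)}{\cosh^2(cy)}\,g(z)\,dz,
\]
and on the domain of integration the quotient is at most $4e^{-2c|y-z|}$.

Let $\phi_\delta=\frac12(u^-+u^+)+\frac12(u^--u^+)\phi_0$. For $w$ in the unit ball of $X$, let $\mathcal F_\delta(w)$ be the left-hand side of \eqref{reduced} at $\phi=\phi_\delta+w$. The function $N_\delta(\phi_\delta,\phi_\delta)$ decays exponentially at $\pm\infty$, uniformly in $\delta$, and tends pointwise to $a\phi_0'$. Together with \eqref{E}, this shows that $\mathcal F_\delta$ is a $C^1$ map into $L^2$ with
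\[
\lim_{\delta\to0}\|\mathcal F_\delta(0)\|_{L^2}=0,\qquad \|D\mathcal F_\delta(w)-\mathcal L\|_{X\to L^2}\le C\big(\sqrt\delta+\|w\|_{H^1}\big).
\]
Hence, for small $\delta$, the map $w\mapsto w-\mathcal L^{-1}\mathcal F_\delta(w)$ is a contraction of a small closed ball of $X$ into itself. Its fixed point solves \eqref{reduced}.

For this solution $|A_iu|\le3$, that is, $|\omega_i\star r-\bar r|\le3\delta$. Thus $\|R-\bar\rho\|_\infty\le C\delta$, and $r$ is bounded by \eqref{profile}. By \eqref{conv}, $\omega_i\star r$ and $R_i$ are Lipschitz. Finally $A_iu-\phi_\delta$ is Lipschitz and belongs to $L^2$, so it tends to $0$ at $\pm\infty$. This gives the limits of $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
In the first two steps $\eps=1$.

\emph{Step (i): Unstable modes.} At a constant state $u$ near $\bar\rho$, the linearization of \eqref{nonlocal} acts on the Fourier mode $e^{\ii kx}$ through the matrix $A_u(k)=-\ii kH_u(k)$, where
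\[
H_u(k)_{ij}=V_i\psi(u_1+u_2)\,\delta_{ij}+V_iu_i\psi'(u_1+u_2)\,\hat\omega_i(k).
\]
Put $c_i=-V_i\bar\rho_i\psi'(\bar r)>0$. A number $\zeta$ near $s$ is an eigenvalue of $H_{\bar\rho}(k)$ if and only if
\[
\sum_i\frac{c_i\,\hat\omega_i(k)}{V_i\psi(\bar r)-\zeta}=1.
\]
By Lemma~\ref{lem:state} and the implicit function theorem, there is a solution $\zeta(k)=s+\ii ak/S+O(k^2)$, with $S=\sum_ic_i(V_i\psi(\bar r)-s)^{-2}>0$. Hence $\re(-\ii k\zeta(k))=ak^2/S+O(k^3)$ is positive for small $k\ne0$. On the other hand, by \eqref{symbol}, $A_{\bar\rho}(k)$ is the sum of a skew-Hermitian matrix and a matrix bounded uniformly in $k$. The supremum $\Gamma$ of the real parts of its eigenvalues over $k\in\R$ is therefore positive and finite.

Since $A_u(-k)=\overline{A_u(k)}$, we can fix $k_0>0$ and an eigenvalue $\lambda_0$ of $A_{\bar\rho}(k_0)$ with $\re\lambda_0>\Gamma/2$. Let $\Lambda$ be the constant of Lemma~\ref{lem:stab} for $M=1$, and fix $N\ge1$ with $(N+1)\Gamma/2\ge\Lambda+1$. For integers $j,l\ge0$ with $j+l\ge2$, the real part of $j\lambda_0+l\bar\lambda_0$ exceeds $\Gamma$. By continuity, for every $u$ in a small closed ball $\cU$ around $\bar\rho$, the matrix $A_u(k_0)$ has an eigenvalue $\lambda$ with $\re\lambda>\Gamma/2$ such that the matrices
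\begin{equation}\label{nonres}
(j\lambda+l\bar\lambda)\,\mathrm{Id}-A_u\big((j-l)k_0\big),\qquad 2\le j+l\le N,
\end{equation}
have uniformly bounded inverses. We take $\cU\subset\{u_i>0,\ r_0<u_1+u_2<1\}$, and all the constants below are uniform for $u\in\cU$. Let $\xi$ be a unit eigenvector for $\lambda$, and put $b_i=\hat\omega_i(k_0)(\xi_1+\xi_2)$. Then
\begin{equation}\label{visible}
\Gamma/2<\re\dual{A_u(k_0)\xi}\xi\le C\big(|b_1|+|b_2|\big).
\end{equation}

\emph{Step (ii): Approximate solutions.} For $\tau>0$ and small $\theta>0$, let $z=\theta e^{\lambda(t-\tau)+\ii k_0x}$ and
\[
\tilde\rho=u+\sum_{1\le j+l\le N}\xi^{jl}z^j\bar z^l,\qquad \xi^{10}=\xi,\quad \xi^{01}=\bar\xi,\qquad 0\le t\le\tau.
\]
The operator $\omega_i\star{}$ multiplies $z^j\bar z^l$ by $\hat\omega_i((j-l)k_0)$. So, when $\xi^{lj}=\overline{\xi^{jl}}$, the flux $(\tilde\rho_iv_i[\tilde\rho])_i$ is a smooth function of $(z,\bar z)$ near $0$. For $j+l\ge1$, the coefficient of $z^j\bar z^l$ in its Taylor expansion is $H_u((j-l)k_0)\xi^{jl}+g^{jl}$, where $g^{jl}$ depends only on coefficients of lower total order and vanishes if $j+l=1$. For $j+l\geq2$ we define $\xi^{jl}$ recursively by
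\[
\Big((j\lambda+l\bar\lambda)\,\mathrm{Id}-A_u\big((j-l)k_0\big)\Big)\xi^{jl}=-\ii(j-l)k_0\,g^{jl}.
\]
This is possible by \eqref{nonres}, and it preserves the symmetry $\xi^{lj}=\overline{\xi^{jl}}$. For small $\theta$, independently of $\tau$, we have $0<\tilde\rho_i<1$ and
\[
\p_t\tilde\rho_i+\p_x(\tilde\rho_iv_i[\tilde\rho])=\p_xe_i,\qquad \|e(t)\|_\infty\le C\theta^{N+1}e^{-(\Lambda+1)(\tau-t)},
\]
where $e$ is the Taylor remainder of the flux. Moreover
\begin{equation}\label{Wapp}
\tilde W_i(\tau,x)=u_1+u_2+2\theta\re\big(b_ie^{\ii k_0x}\big)+O(\theta^2).
\end{equation}

\emph{Step (iii): Localization.} Let $\mathcal B$ have the same radius as $\cU$, let $f\in\mathcal B$ be a step function, and take $\tau=\eps^{-1/2}$. Divide $[0,1]$ into finitely many intervals $I$ on each of which $\bar\rho+f$ equals some $u\in\cU$. On $I$ set $f^\eps(x)=\tilde\rho(0,x/\eps)-u$, where $\tilde\rho$ is the approximate solution associated with $u$. Outside $[0,1]$ set $f^\eps=0$. Then
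\[
\TV(f^\eps)\le C_f\,\eps^{-1}e^{-\Gamma\tau/2}\to0.
\]
Let $\rho^\eps$ be the solution with datum $\bar\rho+f+f^\eps$. Let $x\in I$ be at distance at least $\eps^{1/4}$ from the endpoints of $I$, and put $x_0=x/\eps$. For small $\eps$, the rescaled datum coincides with $\tilde\rho(0)$ on $(x_0-V\tau,\,x_0+\eps^{-3/4})$. Lemma~\ref{lem:stab} gives
\[
\big|W_i^\eps(\sqrt\eps,x)-\tilde W_i(\tau,x_0)\big|\le C\exp\big(\Lambda\eps^{-1/2}-\kappa\eps^{-3/4}\big)+C\theta^{N+1}.
\]
The translation of $x$ by $\pi\eps/k_0$ changes the sign of the term of order $\theta$ in \eqref{Wapp}. The mean of $|\re(b_ie^{\ii k_0x/\eps})|$ over a period is $2|b_i|/\pi$. Summing over the intervals and using \eqref{visible}, we find
\[
\liminf_{\eps\to0}\cO_\eps(\bar\rho+f+f^\eps)\ge c\,\theta-C\theta^2,
\]
with $c,C>0$ independent of $f$ and $\theta$. Fix $\theta$ so small that the right-hand side is positive, and call it $2c_0$. Finally, by sampling, $f^\eps$ can be approximated in $L^1$ by step functions with no larger variation. Since $\cO_\eps$ is continuous, we may replace $f^\eps$ by one of them.
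\end{proof}

\end{document}
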